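\documentclass[11pt,letterpaper,abstracton]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}

\title{Right Pultr adjoints for tree templates: a~short~proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph functor $\Omega$ is a right adjoint of $\Gamma$ if the digraphs
that map homomorphically to $\Omega(H)$ are exactly those $G$ for which
$\Gamma(G)$ maps homomorphically to~$H$. Foniok and Tardif proved that the
central Pultr functor of a template $(P,Q,\epsilon_1,\epsilon_2)$ has a right
adjoint whenever $P$ is a vertex or an arc and $Q$ is a tree. We give a short,
self-contained proof that treats both cases at once. The right adjoint is
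defined so that one implication is immediate, and the other takes a single
induction. Finally, we bound the size of the right adjoint and recover the
existence of duals of trees.
\end{abstract}

\section{Introduction}

Write $G\to H$ when the digraph $G$ admits a homomorphism to the digraph~$H$.
In the thin category of digraphs, which records only this relation, a
\emph{functor} is any construction $\Gamma$ for which $G\to H$ implies
$\Gamma(G)\to\Gamma(H)$. A functor $\Omega$ is a \emph{right adjoint}
of~$\Gamma$ if, for all $G$ and~$H$,
\[ \Gamma(G)\to H \quad\Leftrightarrow\quad G\to\Omega(H). \]

By the work of Pultr~\cite{Pultr}, every template
$\T=(P,Q,\epsilon_1,\epsilon_2)$ gives a functor $\Gamma_\T$ with a left
adjoint. Foniok and Tardif~\cite{FT} asked when $\Gamma_\T$ has a right adjoint
too. Their main theorem states that it does if $P$ is a vertex or an arc and
$Q$ is a tree. Their proof selects a middle vertex of~$Q$, sorts subtrees into
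two kinds, and describes the right adjoint by one condition on vertices and
nine conditions on arcs. Dalmau, Krokhin and Opr\v{s}al~\cite{DKO} gave a more
transparent proof, valid for relational structures. They encode trees by formal
terms, and use one construction when $P$ is a vertex and another when it is an
edge. Ten Cate, Dalmau and Opr\v{s}al~\cite{CDO} carried this approach over to
Datalog programs.

Much of the work in \cite{FT,DKO} goes into formulating adjacency conditions
and verifying them. Our purpose is to show that this work can be left out. We
regard a homomorphism of $\Gamma_\T(G)$ to $H$ as a proper colouring of~$G$,
and call the set of coloured subtrees of $Q$ that occur at a vertex its
\emph{type}. The right adjoint consists of the types, and the pairs of types,
that are realised by vertices and arcs of properly coloured digraphs. Every
such digraph maps to it by definition. It remains to colour the right adjoint
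properly, and this is done by copying colours from arbitrary realisations.

The ingredients have precedents. Recording which rooted trees map to a vertex
is the idea behind the constructions of~\cite{FT,DKO}. Our induction, which
deletes an arc at the root, is the one used for duals of trees in~\cite{DKO}
and by Erd\H{o}s, P\'alv\"olgyi, Tardif and Tardos~\cite[Section~4]{EPTT}.
Forbidden coloured trees were related to homomorphism problems by Kun and
Ne\v{s}et\v{r}il~\cite{KN}. Joining two types whenever they have adjacent
realisations is the ``smallest filtration'' of modal logic
(see~\cite[Section~2.3]{BRV}). Our contribution is the observation that this
last device replaces the adjacency conditions and merges the two cases. No
result of these works is used in the proof.

Section~\ref{sec:def} contains the definitions, and Section~\ref{sec:arc}
illustrates the method. The whole proof is in Section~\ref{sec:main}. In
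Section~\ref{sec:size} we show that the method also matches the earlier bound
on the size of the right adjoint.

\section{Pultr templates and colourings}\label{sec:def}

Digraphs are finite and may have loops, and a \emph{tree} is an orientation of
an undirected tree. A \emph{homomorphism} is a map on vertices that takes arcs
to arcs. We denote a single vertex by $\vec P_0$ and a single arc by~$\vec P_1$.

\begin{defi}[\cite{Pultr,FT}]
A \emph{Pultr template} $\T=(P,Q,\epsilon_1,\epsilon_2)$ consists of two
digraphs and two homomorphisms $\epsilon_1,\epsilon_2\colon P\to Q$. Its
\emph{central Pultr functor} sends a digraph $G$ to the digraph $\Gamma_\T(G)$
that has a vertex for each homomorphism of $P$ to~$G$, and the arc
$(h\circ\epsilon_1,h\circ\epsilon_2)$ for each homomorphism $h\colon Q\to G$.
\end{defi}

This is a functor, since composition with a homomorphism of $G$ to $G'$ is a
homomorphism of $\Gamma_\T(G)$ to~$\Gamma_\T(G')$.

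From now on, $P$ is $\vec P_0$ or~$\vec P_1$. By the \emph{cells} of a digraph
we mean its vertices if $P=\vec P_0$, and its arcs if $P=\vec P_1$. Thus the
vertices of $\Gamma_\T(G)$ are the cells of~$G$, and $\epsilon_1,\epsilon_2$
single out two cells $p_1,p_2$ of~$Q$, possibly equal.

\begin{defi}
Fix a digraph~$H$. A \emph{colouring} of a digraph $G$ is a map $f$ from its
cells to the vertices of~$H$. It is \emph{proper} if
$\bigl(f(h(p_1)),f(h(p_2))\bigr)$ is an arc of $H$ for every homomorphism
$h\colon Q\to G$.
\end{defi}

A proper colouring of $G$ is therefore the same thing as a homomorphism of
$\Gamma_\T(G)$ to~$H$.

\section{Example: The arc graph}\label{sec:arc}

Let $P=\vec P_1$, let $Q$ be the path $0\to1\to2$, and let $p_1=(0,1)$ and
$p_2=(1,2)$. Then $\Gamma_\T(G)$ is the arc graph of~$G$. A colouring is proper
if the colours of any two consecutive arcs form an arc of~$H$.

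In the spirit of~\cite{HE,PR}, label each vertex of each properly coloured
digraph by $(I,O)$, where $I$ and $O$ are the sets of colours on its incoming
and outgoing arcs. Let $D$ be the digraph whose vertices are the labels that
arise, with an arc from $(I,O)$ to $(I',O')$ whenever these are the labels of
the tail and head of some arc. Clearly $\Gamma_\T(G)\to H$ implies $G\to D$.

Give each arc $(I,O)\to(I',O')$ of $D$ the colour of any arc that produced it.
This colour lies in $O\cap I'$. Hence if consecutive arcs of $D$ meet at
$(I,O)$ and have colours $x$ and~$y$, then $x\in I$ and $y\in O$. So $x$ and
$y$ appear on consecutive arcs of a properly coloured digraph, and $(x,y)$ is
an arc of~$H$. Thus $\Gamma_\T(D)\to H$, and $G\to D$ implies
$\Gamma_\T(G)\to H$.

The label $(I,O)$ lists the coloured one-arc trees that occur at a vertex. In
the general case we list all coloured subtrees of~$Q$.

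\section{Right adjoints for tree templates}\label{sec:main}

\begin{theorem}[Foniok, Tardif {\cite[Theorem~7.1]{FT}}]\label{thm:main}
If $\T=(P,Q,\epsilon_1,\epsilon_2)$ is a Pultr template in which $P$ is
$\vec P_0$ or $\vec P_1$ and $Q$ is a tree, then $\Gamma_\T$ has a right
adjoint~$\Omega_\T$.
\end{theorem}

\begin{proof}
Fix a digraph~$H$.

\paragraph{Patterns and types.}
A \emph{pattern} is a subtree of~$Q$ (possibly a single vertex, or $Q$ itself)
together with a root vertex and a colouring, which need not be proper. A
pattern \emph{occurs at} a vertex $u$ of a coloured digraph $G$ if it has a
colour-preserving homomorphism to $G$ that takes the root to~$u$. The
\emph{type} $\tau_G(u)$ is the set of all patterns that occur at~$u$.

\paragraph{The digraph $\Omega_\T(H)$.}
The vertices of $\Omega_\T(H)$ are the types $\tau_G(u)$, and its arcs are the
pairs $(\tau_G(u),\tau_G(v))$. Here $G$ ranges over all properly coloured
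digraphs, and $u$ and $(u,v)$ range over the vertices and the arcs of~$G$,
respectively. There are finitely many patterns, so $\Omega_\T(H)$ is finite.

If $\Gamma_\T(G)\to H$, then $G$ has a proper colouring, and by definition
$\tau_G$ is a homomorphism of $G$ to~$\Omega_\T(H)$. This is one of the two
required implications.

\paragraph{The colouring of $\Omega_\T(H)$.}
Every vertex or arc of $\Omega_\T(H)$ comes from a vertex or arc of some
properly coloured digraph. Choose one arbitrarily and call it its
\emph{witness}. Give each cell of $\Omega_\T(H)$ the colour of its witness.

\begin{claim}
If a pattern $S$ occurs at a vertex $t$ of $\Omega_\T(H)$, then $S\in t$.
\end{claim}

\begin{proof}
Let $r$ be the root of~$S$, and let $h\colon S\to\Omega_\T(H)$ be a
colour-preserving homomorphism with $h(r)=t$. We use induction on the number of
arcs of~$S$. If there are none, let the vertex $u$ of $G$ be the witness
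of~$t$. If vertices are coloured, then $r$, $t$ and $u$ have the same colour.
So the map $r\mapsto u$ shows that $S\in\tau_G(u)=t$.

Otherwise, take an arc $(a,b)$ of $S$ with $r\in\{a,b\}$. Deleting it splits
$S$ into two disjoint patterns $S_a$ and~$S_b$, rooted at $a$ and~$b$. Let the
arc $(u,v)$ of $G$ be the witness of $(h(a),h(b))$. The induction hypothesis,
applied to the restrictions of~$h$, gives
\[ S_a\in h(a)=\tau_G(u) \qquad\text{and}\qquad S_b\in h(b)=\tau_G(v). \]
So $S_a$ and $S_b$ have colour-preserving homomorphisms to $G$ with
$a\mapsto u$ and $b\mapsto v$. Their union $g$ takes the remaining arc $(a,b)$
to the arc~$(u,v)$. If arcs are coloured, both of these have the colour of
$(h(a),h(b))$. Thus $g\colon S\to G$ is a colour-preserving homomorphism, and
$S\in\tau_G(g(r))=h(r)=t$.
\end{proof}

Now let $h\colon Q\to\Omega_\T(H)$ be any homomorphism. Give each cell of $Q$
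the colour of its image, and choose any root~$r$. The resulting pattern occurs
at~$h(r)$, so it belongs to $h(r)$ by the Claim. It therefore occurs in a
properly coloured digraph, whence the colours of $p_1$ and $p_2$ form an arc
of~$H$. These are the colours of $h(p_1)$ and~$h(p_2)$. So the colouring of
$\Omega_\T(H)$ is proper, that is, $\Gamma_\T(\Omega_\T(H))\to H$.

The other implication follows: if $G\to\Omega_\T(H)$, then
$\Gamma_\T(G)\to\Gamma_\T(\Omega_\T(H))\to H$. Lastly, $\Omega_\T$ is a
functor, because $H\to H'$ gives $\Gamma_\T(\Omega_\T(H))\to H'$ and hence
$\Omega_\T(H)\to\Omega_\T(H')$.
\end{proof}

\section{Small right adjoints and homomorphism dualities}\label{sec:size}

Fix a template as in Theorem~\ref{thm:main}, and let $H$ have $k\ge1$ vertices.
The number of patterns is polynomial in~$k$, so $\Omega_\T(H)$ has singly
exponential size. The construction of~\cite{FT} has $2^{O(k)}$ vertices. We
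reach the same bound by discarding the patterns that the induction does not
need.

\begin{prop}\label{prop:size}
If $Q$ has $n\ge2$ vertices, then $\Omega_\T(H)$ can be replaced in
Theorem~\ref{thm:main} by a digraph with at most $2^{(2n-2)k}$ vertices.
\end{prop}

\begin{proof}
Call $p_1$ and $p_2$ the \emph{marked} cells. Choose an arc $e$ of $Q$ such
that each component of $Q-e$ contains at most one marked cell. If $P=\vec P_1$,
take $e=p_1$. If $P=\vec P_0$, take an arc of the path between $p_1$ and~$p_2$,
or any arc when $p_1=p_2$.

Delete $e$ and root the two components at its ends. Keep splitting each rooted
tree in the same way, at an arc incident with its root, until only single
vertices remain. Each arc is deleted once, so $2n-2$ rooted trees appear in
all. Now let a pattern be one of these rooted trees, with a colour on its
marked cell if it has one. The other cells are uncoloured and may be mapped to
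cells of any colour. There are at most $(2n-2)k$ such patterns.

Define and colour a digraph $D$ from these patterns as in
Section~\ref{sec:main}. Again every properly coloured digraph maps to~$D$. The
Claim holds for $D$ with the same proof, where each pattern is split at the arc
chosen above. Given a homomorphism $h\colon Q\to D$, give the marked cells the
colours of their images. By the Claim, the two components of $Q-e$ occur at the
respective ends of the witness of~$h(e)$. As before, they combine into a
homomorphism of $Q$ to a properly coloured digraph that preserves the colours
of $p_1$ and~$p_2$. Hence $D$ is properly coloured, and $G\to D$ if and only if
$\Gamma_\T(G)\to H$.
\end{proof}

Unlike the constructions of~\cite{FT,DKO}, our definition does not come with a
direct test for adjacency. A right adjoint can nevertheless be computed from it
by a finite search. Let $N$ be the number of sets of patterns, and take the
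disjoint union of all digraphs~$K$, up to isomorphism, that have at most $N$
vertices and satisfy $\Gamma_\T(K)\to H$. Each of them maps to $\Omega_\T(H)$,
which is itself one of them. So the union admits homomorphisms from exactly the
same digraphs as~$\Omega_\T(H)$.

Finally, let $Q$ be any tree and take $P=H=\vec P_0$, with any
$\epsilon_1,\epsilon_2$. As noted in~\cite{FT}, $\Gamma_\T(G)\to H$ then says
that $Q\nrightarrow G$. Theorem~\ref{thm:main} becomes
\[ Q\nrightarrow G \quad\Leftrightarrow\quad G\to\Omega_\T(\vec P_0). \]
Thus the argument of Section~\ref{sec:main} also reproves the theorem that
every tree has a dual~\cite{Kom,NT}.

\end{document}
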